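# A logarithmic Dobrushin criterion for $L^\infty$-convergence to a quasi-stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tough proved $L^\infty$-convergence to a quasi-stationary distribution (QSD) under Dobrushin conditions on a killed process and its adjoint, assuming that a QSD with bounded density exists. We show that these conditions need only be checked for logarithms of probabilities, up to a constant factor, and we find the sharp admissible error. This gives a necessary and sufficient criterion for uniform $L^\infty$-convergence in which no QSD is assumed. We use it to prove uniform convergence for killed Langevin dynamics in every dimension, with bounded measurable force, in any bounded domain with continuous boundary. We also answer Tough's question on Hörmander diffusions with characteristic boundary points: the convergence holds if all boundary points have type at most 3, and it can fail at type 4.

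## 1. Introduction

### 1.1 Setting

Let $P_t(x,A)=\mathbb P_x(X_t\in A,\ t<\tau)$, $t\ge0$, be the semigroup of a Markov process on a measurable space $E$, killed at time $\tau$. Write $\mu_t=\mu P_t/\mu P_t1$ for the conditioned law. A QSD is a probability measure $\pi$ with $\pi P_t=e^{-\lambda t}\pi$. The letters $c,C$ denote positive constants that may change from line to line.

We study the following two properties.

**(U)** There are a QSD $\pi$ and a bounded function $h>0$ such that, for all large $t$,
$$\sup_{\mu}\Big\|\frac{e^{\lambda t}}{\mu(h)}\frac{d(\mu P_t)}{d\pi}-1\Big\|_{L^\infty(\pi)}\le Ce^{-ct}.$$
The supremum is over all probability measures $\mu$.

**(H$_t$)** With the same $h$ and $\pi$, $\;C_t^{-1}h(x)\pi\le P_t(x,\cdot)\le C_th(x)\pi$ for all $x$.

Property (U) gives uniqueness of the QSD and $\sup_\mu\|d\mu_t/d\pi-1\|_{L^\infty(\pi)}\le Ce^{-ct}$ for large $t$. Property (H$_t$) gives the global boundary Harnack inequality $C_t^{-2}\pi\le\mu_t\le C_t^2\pi$. Its validity for all $t>0$ is intrinsic ultracontractivity [DS].

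A *reference measure* is a $\sigma$-finite measure $\Lambda$ with $\Lambda P_t\le e^{\alpha t}\Lambda$ for some $\alpha\ge0$. It defines the adjoint semigroup $\hat P_tf=d((f\Lambda)P_t)/d\Lambda$ on $L^\infty(\Lambda)$.

Let $S$ stand for $P$ or $\hat P$. In the second case, inequalities hold $\Lambda$-a.e. and measures $\nu$ satisfy $\nu\ll\Lambda$. The *Dobrushin condition*, at a time $T$ and with a probability measure $\nu$, is
$$S_Tf\ge c\,\nu(f)\,S_T1\qquad\text{for all bounded }f\ge0.\tag{D}$$

### 1.2 Best previous results

**General criteria.** Champagnat and Villemonais [CV] characterised uniform convergence in total variation by (D) for $P$ together with a Harnack-type condition.

Tough [T, Theorems 2.9 and 3.3] obtained $L^\infty$-convergence by time reversal. His Theorem 2.9 assumes a QSD $\pi\le C\Lambda$ and (D) for $\hat P$, with $\nu$ not singular to $\pi$. It applies to initial laws $\mu\le C\pi$. (His weight $\psi$ can be absorbed into $\Lambda$.) He obtains uniform convergence [T, Theorem 2.13] by adding an anti-Dobrushin condition, lower semicontinuity, full support of $\pi$, and a forward Dobrushin hypothesis.

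For uniformly elliptic diffusions in rough domains, see [BB, KS].

**Langevin dynamics.** In one space dimension, (U) and (H$_t$) are due to Tough [T, §8] and Ramil [R]. In higher dimensions, [LRR, GNW, CLRRV] prove convergence in total variation, with a prefactor depending on the initial law. Kim and Weidner [KW] recently proved higher-order boundary regularity for quotients of solutions of kinetic equations. I know of no earlier proof of uniform convergence in dimension $d\ge2$, even in total variation.

**Hörmander diffusions.** Non-uniform convergence is proved in [BCOV]. Tough [T, §7] proves (U) and (H$_t$) when the boundary is non-characteristic, and asks whether this assumption can be relaxed [T, Problem 7.8].

Dirichlet form methods [LS] apply when the domain is inner uniform for the control metric and the drift is controlled by the form. This covers smooth domains in step-two Carnot groups [MM].

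### 1.3 New results

**Definition.** $S$ satisfies the *logarithmic Dobrushin condition* $\mathrm{LD}(T,\nu)$ if there exist

- a bounded function $g\ge0$ and an exponent $\theta\in(0,1)$,
- times $t_0\ge0$ and $\delta>0$ with $t_0+\delta\le T$,
- a non-increasing function $\Phi:(0,\delta]\to[1,\infty)$,

such that:

(a) $S_sf\ge\nu(f)\,g$ for all bounded $f\ge0$ and $s\in[T-\delta,T]$;

(b) $S_{t_0+t}1\le e^{\Phi(t)}g^\theta(S_{t_0}1)^{1-\theta}$ for $0<t\le\delta$;

(c) $\int_0^\delta\log\Phi(t)\,dt<\infty$.

In our applications $t_0=0$, and $g$ is a multiple of the probability of reaching a compact set. Then (b) reads
$$\theta\log\frac1{g(x)}\le\log\frac1{\mathbb P_x(\tau>t)}+\Phi(t).$$
Here $\theta$ may be arbitrarily small, and $\Phi(t)$ may be as large as $\exp(t^{-1/2})$. By contrast, (D) asks that two small probabilities be comparable.

**Theorem A.**

1. $\mathrm{LD}(T,\nu)$ implies (D) with the same $T$ and $\nu$. Condition (c) is sharp for this implication: for every non-increasing $\Phi:(0,1]\to[2,\infty)$ violating (c), some killed process satisfies (a) and (b), but satisfies (D) for no $T$ and $\nu$.

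2. Let $\pi=\varphi\Lambda$ be a QSD with $\varphi$ bounded. Suppose $\hat P$ satisfies $\mathrm{LD}(T,\hat\nu)$ and $\hat\nu(\varphi)>0$. Then there is $0\le h\in L^1(\Lambda)$ with $\pi(h)=1$ such that, for every $\mu=f\Lambda$ with $f$ bounded and every $t\ge T$,
$$\Big\|e^{\lambda t}\frac{d(\mu P_t)}{d\pi}-\mu(h)\Big\|_{L^\infty(\pi)}\le Ce^{-ct}\|f\|_\infty.$$

3. Assume $P_t1>0$ everywhere for all $t$. Then (U) holds **if and only if** there are a reference measure $\Lambda$, times $T_1,T_2,T_3$, and probability measures $\nu,\hat\nu$ such that:
   - $P$ satisfies $\mathrm{LD}(T_1,\nu)$ and $\hat P$ satisfies $\mathrm{LD}(T_2,\hat\nu)$;
   - $P_{T_3}(x,\cdot)\le C\Lambda$ for all $x$;
   - $\nu P_{T_3}$ and $\hat\nu$ are not mutually singular.

   In that case (H$_t$) holds for all $t\ge T_1+T_2+T_3$.

Part 2 replaces Tough's hypothesis by LD and admits more initial laws. Part 3 assumes neither a QSD nor a topology. Both proofs use LD only through (D), so (D) may be assumed instead. The gain from LD lies in what has to be verified, as the next two theorems show.

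**Theorem B.** Let $O\subset\mathbb R^d$, $d\ge1$, be bounded, open and connected. Assume that near each boundary point, in suitable orthonormal coordinates, $O$ is the strict epigraph of a continuous function. Let $F$ be bounded and measurable, $\gamma\in\mathbb R$ and $\sigma>0$. Then the process
$$dq=p\,dt,\qquad dp=(F(q)-\gamma p)\,dt+\sigma\,dB,$$
killed on leaving $E=O\times\mathbb R^d$, satisfies (U), and satisfies (H$_t$) for every $t>0$.

Corners and cusps are allowed.

For the last theorem, let $D\subset\mathbb R^n$ be a bounded connected open set with smooth boundary. Let $V_0,\dots,V_m$ be smooth vector fields such that the Lie algebra generated by $V_1,\dots,V_m$ spans $\mathbb R^n$ at every point of $\bar D$. Consider
$$dX=V_0(X)\,dt+\sum_{i=1}^mV_i(X)\circ dB^i,$$
killed on leaving $E=D$.

The *type* of $x\in\partial D$ is the least length of a bracket of $V_1,\dots,V_m$ that is not tangent to $\partial D$ at $x$. Tough's assumption is that every boundary point has type 1.

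**Theorem C.**

1. If every boundary point has type at most 3, then (U) holds, and (H$_t$) holds for every $t>0$. The drift $V_0$ is arbitrary.

2. The number 3 is optimal. Let $D$ be the unit disc, with $V_0=0$, $V_1=\partial_x$ and $V_2=x^3\partial_y$. The poles $(0,\pm1)$ have type 4, and all other boundary points have type 1. There is a unique QSD $\pi$. However, for every $t>0$ and every compact $K\subset D$,
$$\mathbb P_z(X_t\in K\mid\tau>t)\to0\qquad\text{as }z\to(0,\pm1).$$
Hence neither $\mu_t\ge c\pi$ nor $\mu_t\le C\pi$ holds uniformly in $\mu$. Moreover, $\|d\mu_t/d\pi-1\|_\infty\ge1$ for all $t>0$ whenever $\mu$ has a bounded, compactly supported density.

Part 1 covers the disc with the fields $\partial_x$ and $x^2\partial_y$. There the poles are at infinite inner control distance, and the domain is not inner uniform.

**Origins of the ideas.** The iteration in Theorem A(1) is modelled on Domar's proof of Levinson's log-log theorem [Do], and on the passage from interpolation inequalities to observability in [PW]. Once (D) is known, part 2 uses Tough's time reversal, and part 3 uses Birkhoff's theorem [Bi]. Lemma 1 is the change-of-measure device behind Wang's Harnack inequalities [ATW]. Weighing the cost of leaving a boundary layer against its killing rate is an idea used in [BB].

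## 2. Proof of Theorem A

### 2.1 LD implies (D)

Put $q=(1-\theta)^{-1/2}>1$ and $\ell_k=\mathrm{Leb}\{\Phi>q^k\}$. By (c), $\sum\ell_k<\infty$. Choose $n$ so large that the numbers $\delta_k=\ell_{k+n}+2^{-k-n}$, $k\ge0$, have sum at most $\delta$. Monotonicity gives $\Phi(\delta_k)\le q^{k+n}$. Therefore
$$\Sigma:=\sum_{k\ge0}(1-\theta)^k\Phi(\delta_k)<\infty.$$

Set $s_k=\sum_{j\ge k}\delta_j$, $\;m_k=S_{t_0+s_k}1$ and $G=\sup_kS_{s_k}g$. Apply $S_{s_{k+1}}$ to (b) with $t=\delta_k$. Hölder's inequality for positive operators gives
$$m_k\le e^{\Phi(\delta_k)}G^\theta m_{k+1}^{1-\theta}.$$
Iterating,
$$m_0\le e^\Sigma\, G^{1-(1-\theta)^k}m_k^{(1-\theta)^k}.$$
The $m_k$ are uniformly bounded, so letting $k\to\infty$ gives $m_0\le e^\Sigma G$.

By (a), $S_Tf=S_{s_k}S_{T-s_k}f\ge\nu(f)S_{s_k}g$ for every $k$. Hence
$$S_Tf\ge\nu(f)G\ge e^{-\Sigma}\nu(f)m_0\ge c\,\nu(f)S_T1.$$
The last step uses $t_0+s_0\le T$.

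### 2.2 Sharpness of (c)

Let $\Phi$ violate (c). For $k\ge1$ put $\ell_k=\frac12\mathrm{Leb}\{\Phi\ge2^{k+1}\}$. These numbers lie in $(0,\frac12]$, are non-increasing, and have infinite sum. Let $x_k=\ell_1+\dots+\ell_k$ and $I_k=(x_{k-1},x_k]$.

A particle in $[0,\infty)$ moves left at unit speed, and stays at $0$ once it is there. While in $I_k$ it jumps at rate $2^k/\ell_k$. The jump sends it to $0$ with probability $\epsilon_k=\exp(-2^{k+2})$, and kills it otherwise.

Take $T=2$, $\delta=1$, $t_0=0$, $\theta=1/8$ and $\nu=\delta_0$. Put $g=\epsilon_k/2$ on $I_k$ and $g(0)=1$. By time 1 the particle has jumped or reached $0$ with probability at least $1/2$. This gives (a).

To check (b), let $x\in I_k$. If $k=1$ or $t<2\ell_{k-1}$, then $\Phi(t)\ge2^k$, so $e^{\Phi(t)}g(x)^\theta\ge1$. Otherwise a survivor has either jumped to $0$ from $I_k\cup I_{k-1}$ or crossed $I_{k-1}$ without jumping. Thus
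$$P_t1(x)\le\epsilon_{k-1}+e^{-2^{k-1}}\le e^2g(x)^\theta.$$

Now fix any $T>0$ and define $j$ by $x_k-T\in I_j$. Then $j\to\infty$ as $k\to\infty$. From $x_k$, the particle reaches $x_i$ without jumping with probability $\exp(2^{i+1}-2^{k+1})$. Hence $P_T1(x_k)\ge\exp(-2^{k+1})$ and
$$\frac{P_T(x_k,\{0\})}{P_T1(x_k)}\le\sum_{i\ge j}e^{2^{i+1}}\epsilon_i\longrightarrow0.$$
Since $0$ is a trap, (D) could only hold with $\nu=\delta_0$. So (D) fails.

### 2.3 Part 2

We have $\hat P_t\varphi=e^{-\lambda t}\varphi$. Boundedness of $\varphi$, and (D) applied to $\varphi$, give
$$c\varphi\le\hat P_T1\le C\varphi.$$

The operators $R_tu=e^{\lambda t}\hat P_t(\varphi u)/\varphi$ form a positive semigroup on $L^\infty(\pi)$ with $R_t1=1$. By (D), $R_Tu\ge c\,\hat\nu(\varphi u)$ for $u\ge0$. So $R_T$ contracts the essential oscillation by a fixed factor less than 1. Consequently $R_tu$ is within $Ce^{-ct}\|u\|_\infty$ of a constant that does not depend on $t$.

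Take $u=e^{\lambda T}\hat P_Tf/\varphi$, for which $\|u\|_\infty\le C\|f\|_\infty$. Since $e^{\lambda t}\,d(\mu P_t)/d\pi=R_{t-T}u$, the stated estimate holds with some constant $\ell(f)$ in place of $\mu(h)$.

Integrating against $\pi$ gives
$$|\Lambda(fe^{\lambda t}P_t1)-\ell(f)|\le Ce^{-ct}\|f\|_\infty.$$
Thus $e^{\lambda t}P_t1$ is Cauchy in $L^1(\Lambda)$. Its limit $h$ satisfies $\ell(f)=\mu(h)$ and $\pi(h)=1$.

### 2.4 Part 3

*Sufficiency.* Put $T=T_1+T_2+T_3$, $\;u=P_{T_1}1$ and $m=\Lambda P_{T_2}$. Write $\nu P_{T_3}=f\Lambda$, so that $f$ is bounded and $\hat\nu(f)>0$. By (D) for $\hat P$, we have $\nu P_{T_3}P_{T_2}\ge cm$.

Now factor $P_T=P_{T_1}P_{T_3}P_{T_2}$. Condition (D) for $P$ and the bound on $P_{T_3}$ give
$$c\,u(x)\,m\le P_T(x,\cdot)\le C\,u(x)\,m.\tag{1}$$
In particular, $m$ is finite and nonzero.

Let $\mathcal C$ be the cone of measures bounded above and below by positive multiples of $m$. Give it Hilbert's projective metric
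$$\Theta(\mu,\mu')=\operatorname{ess\,osc}\log(d\mu/d\mu').$$
The probability measures in $\mathcal C$ form a complete metric space.

By (1), $P_T$ maps all nonzero finite measures into a subset of $\mathcal C$ of finite diameter. Each $P_t$ commutes with $P_T$, so it preserves $\mathcal C$; being positive, it does not increase $\Theta$. Birkhoff's theorem [Bi] says that a positive linear map whose image has finite diameter is a strict contraction for $\Theta$.

Hence $\mu\mapsto\mu_T$ has a unique fixed point $\pi$. By commutation, $\pi$ is a QSD. Also $\Theta(\mu_t,\pi)\le Ce^{-ct}$ for $t\ge T$. Both measures have mass 1, so
$$\|\log(d\mu_t/d\pi)\|_\infty\le Ce^{-ct}\qquad\text{for all }\mu\text{ and }t\ge T.\tag{2}$$

Take $\mu=\delta_x$ and test against $e^{\lambda s}P_s1$. This gives
$$\big|\log\big(e^{\lambda s}P_{t+s}1(x)/P_t1(x)\big)\big|\le Ce^{-ct}\qquad\text{for all }s\ge0.$$
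So $h=\lim e^{\lambda t}P_t1$ exists, is positive and bounded, and satisfies $|\log(e^{\lambda t}P_t1/h)|\le Ce^{-ct}$. Together with (2), this bounds $P_t(x,\cdot)$ between $\exp(\pm Ce^{-ct})\,e^{-\lambda t}h(x)\pi$ for $t\ge T$. This is (H$_t$), and integrating in $x$ gives (U).

*Necessity.* By (U), there is $t_0$ such that
$$\tfrac12e^{-\lambda s}h(x)\pi\le P_s(x,\cdot)\le2e^{-\lambda s}h(x)\pi\qquad\text{for }s\ge t_0.$$
Take $\Lambda=\pi$, $\delta=1$, $T_1=T_2=T_3=t_0+1$, and $\Phi$ constant. For $P$, use $\nu=\pi$ and $g=ch$. For $\hat P$, where $\hat P_t1=e^{-\lambda t}$, use $\hat\nu=h\pi/\pi(h)$ and $g=c$. All the conditions follow from the last display. ∎

## 3. Reduction of Theorems B and C(1) to one estimate

**Lemma 1.** Let $\xi$ be progressively measurable and let $\Gamma$ be a measurable set of paths on $[0,t]$. Suppose that on an event $G$ we have $\int_0^t|\xi|^2\le A$ and $B+\int_0^\cdot\xi\in\Gamma$. Then
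$$\mathbb P(B\in\Gamma)\ge e^{-A}\,\mathbb P(G)^2.$$

*Proof.* Set $\xi$ to zero once $\int|\xi|^2$ reaches $A$. Let $Z=\exp(-\int\xi\cdot dB-\frac12\int|\xi|^2)$. Girsanov's theorem gives $\mathbb P(B\in\Gamma)\ge\mathbb E[Z1_G]$. Also $\mathbb E[Z^{-1}]\le e^A$. Finally, $\mathbb P(G)^2\le\mathbb E[Z1_G]\,\mathbb E[Z^{-1}]$ by Cauchy–Schwarz. ∎

The same computation compares the Langevin laws with forces $F$ and $0$. For events $G$ determined by the path up to a fixed time,
$$\mathbb P^F_x(G)\ge c\,\mathbb P^0_x(G)^2,\qquad\mathbb P^0_x(G)\ge c\,\mathbb P^F_x(G)^2.\tag{3}$$

From now on $\Lambda$ is Lebesgue measure. In Theorem C we may take the fields to be compactly supported in $\mathbb R^n$. We need three standard facts, none of which involves boundary regularity.

- **(F1)** $\hat P_tf(y)=\mathbb E_y\big[e^{\int_0^tk(\hat X_s)ds}f(\hat X_t);\,t<\tau\big]$ for a bounded function $k$ and a diffusion $\hat X$. In Theorem C, $\hat X$ has the same $V_1,\dots,V_m$ and another drift. In Theorem B, after the change $p\mapsto-p$, it is the Langevin process with friction $-\gamma$.
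- **(F2)** For each $t>0$, the kernels $P_t$ and $\hat P_t$ have bounded densities.
- **(F3)** For compact $K\subset E$ and $0<a<b$, both $P_s(x,\cdot)$ and $\hat P_s(x,\cdot)$ are at least $c\Lambda|_K$, for all $x\in K$ and $s\in[a,b]$.

*Proof for smooth coefficients.* Without killing, (F1) is the Feynman–Kac formula for the formal adjoint. Insert the indicator of a compact set $A\subset E$ at the times $jt/2^l$ on both sides of the duality identity. Letting $l\to\infty$ and then $A\uparrow E$ gives (F1).

Under the parabolic Hörmander condition, a diffusion killed on leaving an open set has a transition density that is jointly smooth for $t>0$ in the interior [IK, Theorem 3].

In Theorem C, apply this in a neighbourhood of $\bar D$ to get (F2). In Theorem B, the unkilled process has a bounded density at each positive time, even for bounded measurable $F$ [CMPZ, Theorem 1.1].

For (F3) we argue as in [T, §7]. By the support theorem, both killed processes charge every nonempty open subset of $E$ at every positive time. In Theorem C this uses the Chow–Rashevskii theorem. In Theorem B it uses the fact that every smooth curve in $O$ is a controlled trajectory. So the densities $p_t(x,\cdot)$ and $p_t(\cdot,y)$ are positive on dense open sets, and $p_{2t}(x,y)>0$. Continuity gives (F3).

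*Proof for measurable $F$.* Approximate $F$ boundedly and a.e. by smooth forces. Since $q_s$ has a density, the Girsanov densities converge in probability, hence in $L^1$. So (F1) passes to the limit, and (F2) was noted above.

For (F3) we may assume $\Lambda(K)>0$. By (3) and the case $F=0$, we have $P_{s/2}(x,A)\ge c$ whenever $A\subset K$ and $\Lambda(A)\ge\Lambda(K)/3$. Thus $p_{s/2}(x,\cdot)\ge c'$ on at least two thirds of $K$. The same holds for $\hat p_{s/2}(y,\cdot)$. Hence
$$\int p_{s/2}(x,z)\,\hat p_{s/2}(y,z)\,dz\ge c''\qquad\text{for }x,y\in K,$$
which gives (F3). ∎

Let $T_K$ be the first time the killed process is in $K$.

**Proposition 2.** Suppose that both $X$ and $\hat X$ have the following property. For every $t_*\in(0,1]$ there are a compact $K\subset E$ and constants $\theta,C$ such that, for all sufficiently small $t$ and all $x\in E$,
$$\mathbb P_x(\tau>t)\le\exp(Ct^{-C})\;\mathbb P_x(T_K\le t_*)^\theta.\tag{E}$$
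Then (U) holds, and (H$_t$) holds for every $t>0$.

*Proof.* Enlarge $K$ so that it has positive measure and serves both processes. Let $\nu=\hat\nu$ be normalised Lebesgue measure on $K$, and put $g(x)=c\,\mathbb P_x(T_K\le t_*)$.

The strong Markov property and (F3) give (a) for $s\in[2t_*,3t_*]$. Estimate (E) gives (b) and (c) with $t_0=0$. The same argument applies to $\hat P$, since the weight in (F1) is bounded above and below on bounded time intervals.

Facts (F2) and (F3) supply the other hypotheses of Theorem A(3), with $T_1=T_2=3t_*$ and $T_3=t_*$. Since $t_*$ is arbitrary, the result follows. ∎

By (F1), $\hat X$ belongs to the same class as $X$. So it suffices to prove (E) for $X$.

## 4. Proof of Theorem B

By (3), it is enough to prove (E) for $F=0$; the transfer only changes $\theta$ and $C$. We push surviving paths into the interior, and show that this costs a constant multiple of $\log(1/\mathbb P_x(\tau>t))+t^{-3}$.

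**Step 1: an inward field.** There are finitely many open sets $U_i$ covering $\partial O$, and unit vectors $e_i$, such that $(\bar O\cap U_i)+ae_i\subset O$ for all small $a>0$. Choose $0\le\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i\le1$, and with $\sum\chi_i>0$ near $\partial O$. Put $W=\sum\chi_ie_i$.

For a small enough $r_0>0$,
$$q\in\bar O,\quad|z-q|\le r_0,\quad0<a\le r_0\quad\Longrightarrow\quad q+aW(z)\in O.\tag{4}$$
To see this, add the vectors $a\chi_i(z)e_i$ one at a time. Each partial sum is within $2r_0$ of $z$, so it lies in $U_i$ whenever $\chi_i(z)>0$. If all $\chi_i(z)$ vanish, then $q\in O$ already.

It follows that $K_0=\{q+r_0W(z):q\in\bar O,\ |z-q|\le r_0\}$ is a compact subset of $O$.

**Step 2: typical surviving paths.** Fix $x=(q_0,p_0)$ and $t\le1$. With a large constant $C_0$, put
$$N=\log\frac1{\mathbb P_x(\tau>t)}+C_0t^{-3},\qquad\eta=\frac1N\le t.$$
No constant below depends on $x$ or $t$. Set $B_s=0$ for $s<0$. For a suitable $C=C(d)$, each of the following bounds fails with probability at most $e^{-N}$:
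$$\sup_{s\le t}|B_s|\le C\sqrt N,\qquad\sup_{t-\eta\le s\le t}|B_t-B_s|\le C,\qquad\int_0^t\frac{|B_s-B_{s-\eta}|^2}{\eta^2}\,ds\le CN.$$

The first two follow from the reflection principle. For the third, the square root of the integral is a seminorm of $B$. It is 1-Lipschitz in Cameron–Martin directions, and its mean square is at most $dN$. Gaussian concentration gives the bound.

Let $G$ be the event that $\tau>t$ and all three bounds hold. Then $\mathbb P_x(G)\ge(e^{C_0}-3)e^{-N}\ge e^{-N}$.

On $G$ we have $|\int_0^tp|\le\operatorname{diam}O$, and
$$p_s-p_u=-\gamma(q_s-q_u)+\sigma(B_s-B_u).$$
Hence $\sup_{s\le t}|p_s|\le C\sqrt N$, with $C$ independent of $C_0$.

**Step 3: an adapted smoothing.** For $s<0$ put $p_s=p_0$ and $q_s=q_0+sp_0$. Define
$$z_s=\frac1\eta\int_{s-\eta}^sq_u\,du,\qquad\text{so that}\qquad\ddot z_s=\frac{p_s-p_{s-\eta}}\eta.$$
On $G$, if $C_0$ is large,
$$|z_s-q_s|\le CN^{-1/2}\le r_0,\qquad\int_0^t|\ddot z|^2\le CN,\qquad|p_t-\dot z_t|\le C.$$

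Since $z$ is bounded, the Gagliardo–Nirenberg inequality on $[0,t]$ gives
$$\int_0^t|\dot z|^4\le C\|z\|_\infty^2\int_0^t|\ddot z|^2+Ct^{-3}\|z\|_\infty^4\le CN.$$
Using $1/t\le N^{1/3}$ and Cauchy–Schwarz, we also get
$$\sup_{[0,t]}|\dot z|^3\le(CN/t)^{3/4}+3\int_0^t|\dot z|^2|\ddot z|\le CN.$$

**Step 4: the push.** Let $w_s=r_0(s/t)^2W(z_s)$. This process is adapted, $w_0=\dot w_0=0$, and
$$|\dot w|\le C(t^{-1}+|\dot z|),\qquad|\ddot w|\le C(t^{-2}+|\dot z|^2+|\ddot z|).$$

The pair $(q+w,\,p+\dot w)$ starts at $x$. It solves the Langevin equation driven by $B+\int\xi$, where $\xi=(\ddot w+\gamma\dot w)/\sigma$.

On $G$ we have $\int_0^t|\xi|^2\le CN$. By (4), the path $q+w$ stays in $O$ and ends in $K_0$. Its final speed is at most $CN^{1/3}$. Lemma 1 gives
$$\mathbb P_x\big(\tau>t,\ q_t\in K_0,\ |p_t|\le CN^{1/3}\big)\ge e^{-CN}.\tag{5}$$

**Step 5: braking.** Start from $(q',p')$ with $q'\in K_0$ and $|p'|\le CN^{1/3}$. Let $s_0=cN^{-1/3}\le t$. The velocity
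$$\tilde p_s=(1-s/s_0)p'+\sigma B_s$$
solves the equation driven by $B+\int\xi$, with $\xi=(\gamma\tilde p-p'/s_0)/\sigma$.

On the event $\{\sup_{s\le1}|B_s|\le1\}$ we have $\int_0^{s_0}|\xi|^2\le CN$ and $|\tilde p_{s_0}|\le\sigma$. If $c$ is small, the position moves by at most $\frac12\operatorname{dist}(K_0,\partial O)$. By Lemma 1, the process reaches a fixed compact set $K\subset E$ by time $s_0$ with probability at least $e^{-CN}$.

Together with (5), this gives $\mathbb P_x(T_K\le2t)\ge e^{-CN}$. By the definition of $N$, this is (E). ∎

## 5. Proof of Theorem C(1)

Write $D=\{\rho>0\}$, where $\rho\in C_b^\infty(\mathbb R^n)$ and $\nabla\rho\ne0$ on $\partial D$. We call $\rho$ the *depth*. With indices in $\{1,\dots,m\}$, put
$$a=(V_i\rho),\qquad H=(V_iV_j\rho),\qquad b=\max(-V_0\rho,0).$$
These functions are bounded and Lipschitz.

By compactness there is $c_0>0$ such that, at every point near $\partial D$, some bracket $Y$ of length at most 3 has $|Y\rho|\ge c_0$. In particular,
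$$|a|+|H|+|(V_iV_jV_k\rho)|\ge c\qquad\text{near }\partial D.\tag{6}$$

The plan is as follows. We first bound the cost of reaching the interior. We then show that the process cannot stay alive for long in the set where this cost is high.

### 5.1 Short moves

In this subsection $X$ is the unkilled process started at $y$, and $f$ is either $\rho$ or a coordinate function. For a word $I=(i_1,\dots,i_k)$ in $\{1,\dots,m\}$, let $V_I=V_{i_1}\cdots V_{i_k}$, and let $B^I_u$ be the iterated Stratonovich integral.

**Lemma 3.** Let $0<s\le r^2\le1$. Outside an event of probability at most $Ce^{-r^2/2s}$, the following hold for all $u\le s$: $\;|B_u^I|\le Cr^{|I|}$ for $|I|\le3$, and
$$\Big|f(X_u)-f(y)-uV_0f(y)-\sum_{1\le|I|\le3}V_If(y)B_u^I\Big|\le C(r^4+sr).$$

*Proof.* By the stochastic Taylor formula, the remainder is a finite sum of iterated Itô integrals with bounded integrands. Each has either four $dB$-integrations, or one time integration and at least one further integration.

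A time integration multiplies a uniform bound by $s\le r^2$. By the exponential martingale inequality, a $dB$-integration multiplies it by at most $r$, outside an event of probability $2e^{-r^2/2s}$. The same argument bounds $B^I$. ∎

**Lemma 4.** Let $Y$ be either $\sum e_iV_i$ with $|e|=1$ (put $k=1$), or plus or minus a bracket of length $k\le3$. Let $r$ be small, $0\le\ell\le r^k$ and $0<s\le r^2/\log(1/r)$. With probability at least $e^{-Cr^2/s}$,
$$f(X_s)=f(e^{\ell Y}y)+sV_0f(y)+O(r^4+sr),$$
$$\min_{u\le s}\rho(X_u)\ge\rho(y)-sb(y)-C\big(|a(y)|r+|H(y)|r^2+r^3\big).$$

We call this event a *move* of size $r$ and duration $s$. Its *cost* is $Cr^2/s$.

*Proof.* The family $(B_s^I)_{|I|\le3}$ is Brownian motion on the free nilpotent group of step 3. For $s\le1$, its density is at least $c\exp(-C\|g\|^2/s)$, where $\|\cdot\|$ is a homogeneous norm [VSC, §IV.4].

Let $g=\exp(\ell\mathbf Y)$, where $\mathbf Y$ is the formal Lie element corresponding to $Y$. In exponential coordinates, the ball of radius $r^4$ about $g$ has volume at least $cr^C$, and its elements have homogeneous norm at most $Cr$. So $B_s^I=g^I+O(r^4)$ for all $|I|\le3$, with probability at least
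$$cr^Ce^{-Cr^2/s}\ge e^{-C'r^2/s}.$$

Apply Lemma 3 with $Mr$ in place of $r$. For a large constant $M$, its exceptional event has less than half of this probability. Finally, Taylor's formula gives
$$\sum_{1\le|I|\le3}V_If(y)\,g^I=f(e^{\ell Y}y)-f(y)+O(r^4).$$
Both conclusions follow. ∎

### 5.2 The cost of reaching the interior

Fix $t_*\in(0,1]$.

**Lemma 5.** For small enough $\rho_0$, the set $K=\{\rho\ge\rho_0\}$ satisfies
$$\mathbb P_x(T_K\le t_*)\ge e^{-CJ(x)}\quad\text{for all }x\in D,\qquad J=\frac{(b+\rho^{1/4})(|H|+\rho^{1/4})^2}{\rho}.$$

*Proof.* We chain moves, starting from $x\notin K$. Suppose the current point $y$ has depth $\delta=\rho(y)\in[\rho(x),\rho_0)$, and assume inductively that
$$|y-x|\le\delta^{1/4}.\tag{7}$$
Put $\bar b=b(x)+\delta^{1/4}$ and $\bar H=|H(x)|+\delta^{1/4}$. Then $b(y)\le C\bar b$ and $|H(y)|\le C\bar H$.

For a small constant $\kappa$, let $r=\kappa(\delta/\bar H)^{1/2}$. Then
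$$r\le\kappa\delta^{3/8},\qquad r/\bar b\le\delta^{1/8},\qquad|H(y)|r^2+r^3\le C\kappa^2\delta.$$

*Case 1: $|a(y)|r>\kappa\delta$.* Put $r'=\kappa\delta/|a(y)|<r$. Make a move of size $r'$ with
$$Y=\sum_i\frac{a_i(y)}{|a(y)|}V_i,\qquad\ell=r',\qquad s=\kappa r'^2r/\bar b.$$
The depth increases by at least $\kappa\delta-C\kappa^2\delta\ge\kappa\delta/2$.

*Case 2: $|a(y)|r\le\kappa\delta$.* Choose a signed bracket $Y$ with $Y\rho(y)\ge c_0$. Make a move of size $r$ with $\ell=r^3$ and $s=\kappa r^3/\bar b$. The depth increases by at least $c_0r^3-C\kappa r^3\ge c_0r^3/2$.

In both cases, the depth during the move is at least $\delta-C\kappa\delta>0$. We fix $\kappa$ so that these inequalities hold. From now on constants may depend on $\kappa$.

In both cases the ratio $(\text{size})^2/s$ equals $\bar b/(\kappa r)\ge\delta^{-1/8}$, and the size is at least $c\delta$. So Lemma 4 applies if $\rho_0$ is small, and each move costs at most $C\bar b/r$.

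Now consider all the moves that start at depths in one dyadic range $[\delta,2\delta)$. On this range $r$, $\bar b$ and $\bar H$ vary by bounded factors. There are at most $C$ moves of the first kind and at most $C\delta/r^3$ of the second. Their totals are therefore bounded as follows:

- duration at most $C(r^2+\delta/\bar b)\le C\delta^{3/4}$;
- displacement at most $C(r+\delta+\delta^{3/4})\le C\delta^{3/8}$;
- cost at most $C\delta\bar b/r^4\le C\bar b\bar H^2/\delta$.

Sum over $\delta=2^j\rho(x)$. For small $\rho_0$, the displacement bound preserves (7), and the total duration is at most $t_*$. The quantity $\bar b\bar H^2/\delta$ is multiplied by at most $2^{-1/4}$ when $\delta$ doubles. So every chain of successful moves reaches $K$ at total cost at most $CJ(x)$. The strong Markov property gives the lemma. ∎

### 5.3 The set of high cost is left quickly

Let $N$ be large, put $\varepsilon=1/N$, and define
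$$Z=\{x\in D:\ \mathbb P_x(T_K\le2t_*)<e^{-N}\}.$$

On $Z$, Lemma 5 gives $CJ>N$. This first yields $\rho\le C\varepsilon$, and then $\rho\le C\varepsilon(b+\varepsilon^{1/4})|H|^2+C\varepsilon\rho^{1/2}$. Hence
$$\rho\le C\varepsilon(b+\varepsilon^{1/4})|H|^2+C\varepsilon^2\qquad\text{on }Z.\tag{8}$$
Since $J\le C/\rho$, there is also a constant $C_1$ such that
$$\rho(y)\ge C_1\varepsilon\quad\Longrightarrow\quad\mathbb P_y(T_K\le t_*)\ge e^{-N/2}.\tag{9}$$

Put
$$r=\varepsilon^{0.51},\qquad s_1=r^2,\qquad s_2=\varepsilon^{0.97},\qquad\Omega=|a|r+|H|r^2+r^3.$$
For a constant $\eta>0$, split $Z$ into $Z'=Z\cap\{\rho\le\eta\Omega\}$ and $Z''=Z\setminus Z'$.

**Lemma 6.** There are $\eta,c_1>0$ such that $P_{s_1}(x,Z')\le1-c_1$ for all large $N$ and all $x\in Z$.

*Proof.* For the unkilled process, the Itô–Taylor formula gives
$$\rho(X_{s_1})=\Xi+O_{L^2}(r^4),\qquad\Xi=\Xi_0+\Xi_1+\Xi_2+\Xi_3,$$
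with $\Xi_k$ in the $k$-th Wiener chaos. With all coefficients evaluated at $x$,
$$\|\Xi_1\|_2\ge|a|r-Cr^3,\qquad\|\Xi_2\|_2=\frac{|H|r^2}{\sqrt2},\qquad\|\Xi_3\|_2=\frac{|(V_iV_jV_k\rho)|\,r^3}{\sqrt6}.$$
Orthogonality and (6) give first $\|\Xi\|_2\ge cr^3$, and then $\|\Xi\|_2\ge c\Omega(x)$.

Gaussian hypercontractivity gives $\|\Xi\|_4\le C\|\Xi\|_2$. By the Paley–Zygmund and Chebyshev inequalities, $|\rho(X_{s_1})|>c\Omega(x)$ with probability at least some constant $2c_1$.

Itô's formula also gives
$$\mathbb E|H(X_{s_1})|\le|H|+Cr,\qquad\mathbb E|a(X_{s_1})|\le|a|+C(|H|r+r^2).$$
So $\mathbb E\,\Omega(X_{s_1})\le C\Omega(x)$. For small $\eta$, Markov's inequality bounds the probability that $\eta\Omega(X_{s_1})>c\Omega(x)$ by $c_1$. Therefore $X_{s_1}\notin Z'$ with probability at least $c_1$. ∎

**Lemma 7.** For all large $N$ and all $x\in Z''$, we have $P_{s_2}1(x)\le C\exp(-c\varepsilon^{-0.07})$.

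*Proof.* At $x$ we have $\rho>\eta\Omega$. Since $\varepsilon^2=o(r^3)$, the last term of (8) can be absorbed. Comparing with $\eta|H|r^2$ gives
$$(b+\varepsilon^{1/4})|H|\ge c\varepsilon^{0.02}.$$
Both factors are bounded, so each is at least $c\varepsilon^{0.02}$. Consequently, at $x$,
$$b\ge c\varepsilon^{0.02},\qquad c\varepsilon^{1.04}\le\rho\le C\varepsilon,\qquad|a|\le C\varepsilon^{0.49}.\tag{10}$$

Put $R=\varepsilon^{0.45}$ and $Q(\xi)=a\cdot\xi+\frac12\xi^{\mathsf T}H\xi$, with coefficients at $x$. We claim that
$$\sup_{|\xi|\le R}Q(\xi)\le2C_1\varepsilon,\qquad|H_{ij}-H_{ji}|R^2\le2C_1\varepsilon\quad\text{for all }i,j.\tag{11}$$

Suppose the first inequality fails at $\xi$. Changing the sign of $\xi$ if necessary, assume $a\cdot\xi\ge0$. Put $e=\xi/|\xi|$, $\;Y=\sum e_iV_i$ and $\ell_*=|\xi|$. Then $Q(\ell e)\ge0$ on $[0,\ell_*]$, and
$$\rho(e^{\ell Y}x)=\rho(x)+Q(\ell e)+O(R^3).$$
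If instead the second inequality fails, take $\ell_*=R^2$ and $Y=\pm[V_i,V_j]$, with the sign chosen so that
$$\rho(e^{\ell Y}x)=\rho(x)+\ell|H_{ij}-H_{ji}|+O(R^4).$$

By (10), $R^3=o(\rho(x))$. So in either case the curve $e^{\ell Y}x$, $0\le\ell\le\ell_*$, has depth at least $\rho(x)/2$ and ends at depth at least $2C_1\varepsilon$. It stays within $CR$ of $x$.

Follow this curve with at most $2\varepsilon^{-0.3}$ moves of size $r_1=\varepsilon^{0.6}$ and duration $r_1^3$.

- Each move has endpoint error $O(r_1^3)$. The flow of $Y$ is Lipschitz, so the accumulated error is $O(\varepsilon^{1.5})$.
- At the start of each move $|a|\le CR$. So the depth lost during the move is $O(Rr_1)=O(\varepsilon^{1.05})$. This is $o(\rho(x))$, so the process survives.
- The total cost is at most $C\varepsilon^{-0.3}/r_1=C\varepsilon^{-0.9}\le N/2$.

The process ends at depth at least $C_1\varepsilon$ before time $t_*$. By (9), $x\notin Z$. This contradiction proves (11).

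Now apply Lemma 3 with duration $s_2$ and size $cR$. Outside an event of probability $C\exp(-c\varepsilon^{-0.07})$, its expansion holds, $|B_{s_2}|\le R$, and $|B^{ij}_{s_2}|\le R^2$.

Since $B^{ij}+B^{ji}=B^iB^j$, the terms with $|I|\le2$ sum to
$$Q(B_{s_2})+\tfrac12\sum_{i,j}(H_{ij}-H_{ji})B^{ij}_{s_2}.$$
By (11) this is at most $C\varepsilon$. Using (10),
$$\rho(X_{s_2})\le C\varepsilon-bs_2+CR^3\le C\varepsilon-c\varepsilon^{0.99}<0.$$
So the process has been killed. ∎

### 5.4 Proof of (E)

Let $v=1_{Z'}+\frac121_{Z''}$, with $v=0$ after killing. Put $s(y)=s_1$ on $Z'$ and $s(y)=s_2$ on $Z''$. Let $\omega=c_2N^{1.02}$ with $c_2$ small. Then $\omega s_1=c_2$ and $\omega s_2=c_2\varepsilon^{-0.05}$. For large $N$, Lemmas 6 and 7 give
$$e^{\omega s(y)}P_{s(y)}v(y)\le v(y)\qquad\text{for }y\in Z.\tag{12}$$

Suppose $2s_2\le t\le t_*$. Observe the process at the times $\sigma_0=0$, $\;\sigma_{j+1}=\sigma_j+s(X_{\sigma_j})$. Let $\sigma$ be the first of these times at which the process is dead, or is outside $Z$, or $\sigma_j\ge t/2$. Then $\sigma\le t$.

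By (12), $\mathbb E_x[e^{\omega\sigma}v(X_\sigma)]\le1$. So the process is alive and in $Z$ at time $\sigma$ with probability at most $2e^{-\omega t/2}$. If it is alive and outside $Z$, it reaches $K$ within a further time $2t_*$ with probability at least $e^{-N}$. Hence
$$\mathbb P_x(\tau>t)\le2e^{-\omega t/2}+e^N\,\mathbb P_x(T_K\le3t_*).$$

Choose $N=\log(1/\mathbb P_x(\tau>t))+C_2t^{-50}$, with $C_2$ large. Then $2s_2\le t$, $\;\omega t/2\ge N$, and the left side is at least $3e^{-N}$. Therefore
$$\mathbb P_x(T_K\le3t_*)\ge e^{-2N}.$$
Since $t_*$ is arbitrary, this is (E) with $\theta=1/2$. ∎

## 6. Proof of Theorem C(2)

The generator is $\frac12L$, where $L=\partial_x^2+x^6\partial_y^2$. The statement about types follows from $[\partial_x,x^k\partial_y]=kx^{k-1}\partial_y$.

By §3, $P_t$ has a bounded, positive, symmetric density. Jentzsch's theorem gives a simple principal eigenvalue, with a bounded eigenfunction $\varphi>0$. It is smooth by hypoellipticity, and $L\varphi=-2\lambda\varphi\le0$.

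Any QSD has a bounded density, which is a nonnegative eigenfunction. So the unique QSD $\pi$ is a multiple of $\varphi\Lambda$.

Put $\omega=1-y^2$, $\;\rho=\omega-x^2$, and $\zeta=x/\sqrt\omega\in(-1,1)$.

**Step 1: a lower bound on $\varphi$.** Choose an even function $f\in C^\infty[-1,1]$, positive on $(-1,1)$, with
$$f(1)=0,\qquad f'(1)=-1,\qquad f''(1)=5,\qquad f''(0)>0.$$
For large $A$, we have $f''+4A^2\zeta^6f>0$ on $[-1,1]$. For $v=f(\zeta)e^{-A/\omega}$, direct computation gives
$$\begin{aligned}\omega e^{A/\omega}Lv={}&f''(1+\zeta^8y^2\omega^2)+f'\zeta^7(3y^2\omega^2+\omega^3-4Ay^2\omega)\\&+f\zeta^6(4A^2y^2-2A\omega^2-8Ay^2\omega).\end{aligned}$$

The right side is continuous in $(\zeta,y)\in[-1,1]^2$ and positive on the boundary of this square. Hence $Lv\ge0$ outside a compact set $K_0\subset D$.

The function $v$ is continuous on $\bar D$ and vanishes on $\partial D$. Optional stopping, applied to $v$ and to $\varphi$, gives
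$$v(z)\le C\,\mathbb P_z(T_{K_0}<\tau)\le C\varphi(z).$$
Also $f(\zeta)\ge c(1-\zeta^2)\ge c\rho$. After rescaling $\varphi$, we obtain $\varphi\ge\rho e^{-A/\omega}$.

**Step 2: a supersolution.** Put
$$M=A+1,\qquad G(u)=\frac{1-e^{-2Mu}}{2M},\qquad\chi=G(\rho)e^{-M/\omega}.$$
Since $G(u)\le u$, Step 1 gives $\log(\varphi/\chi)\ge1/\omega$. Using $G''=-2MG'$ and $x^2\le\omega$,
$$e^{M/\omega}L\chi\le-8Mx^2G'+\frac{8Mx^6y^2}{\omega^2}G'+\frac{4M^2x^6y^2}{\omega^4}G\le\frac{4M^2}{\omega}G.$$

Let $\epsilon_t=e^{-2M^2t}$ and $w_t=\varphi^{1-\epsilon_t}\chi^{\epsilon_t}$. Concavity of the weighted geometric mean gives
$$\frac{Lw_t}{2w_t}\le(1-\epsilon_t)\frac{L\varphi}{2\varphi}+\epsilon_t\frac{L\chi}{2\chi}\le\frac{2M^2\epsilon_t}{\omega}\le2M^2\epsilon_t\log\frac\varphi\chi=\frac{\partial_tw_t}{w_t}.$$
So $w$ is a nonnegative supersolution with $w_0=\chi$. Itô's formula and Fatou's lemma give
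$$P_t\chi\le w_t\le\varphi\,e^{-\epsilon_t/\omega}.$$

**Step 3: conclusion.** The function $\chi$ is bounded below on each compact $K\subset D$. Therefore
$$P_t(z,K)/\varphi(z)\to0\qquad\text{as }z\to(0,\pm1).$$
On the other hand, $P_t1\ge e^{-\lambda t}\varphi/\|\varphi\|_\infty$. Hence $\mathbb P_z(X_t\in K\mid\tau>t)\to0$. Taking $K$ with $\pi(K)$ close to 1 rules out both uniform comparisons of $\mu_t$ with $\pi$.

Finally, let $\mu=u\Lambda$ with $u$ bounded and compactly supported. By symmetry, $d\mu_t/d\pi$ is a constant multiple of $P_tu/\varphi$, which tends to $0$ at the poles. So $\|d\mu_t/d\pi-1\|_\infty\ge1$. ∎
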